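\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\map}{map}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
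\newcommand{\gra}{\mathfrak{a}}
\newcommand{\grc}{\mathfrak{c}}
\newcommand{\fp}{\mathrm{fp}}

\begin{document}

\title[Filtrations of Galois groups]{Filtrations of Galois groups and unipotent representations of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{maximal pro-$p$ Galois groups, $p$-Zassenhaus filtration, unipotent representations, Kummer theory, algebraic $K$-theory}
\subjclass[2020]{Primary 12F10, Secondary 12G05, 19D50, 20E18, 20F14}

\begin{abstract}
Let $F$ be a field containing all roots of unity of $p$-power order, and let $G$ be its maximal pro-$p$ Galois group.
We consider the saturated $p$-Zassenhaus filtration of $G$, which is defined by $p$-adic polynomial functions.
We prove that for every $n$, its $n$th term contains the intersection of the kernels of all unipotent representations of $G$ over $\dbF_p$ of a certain dimension, which does not depend on $F$.
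This is a uniform analog for Galois groups of Gr\"un's theorem on free groups.
Moreover, the corresponding nilpotent extension of $F$ lies in the field generated by the values of finitely many universal radical formulas.
The proof uses homological stability for general linear groups, the norm residue theorem, and Adams operations.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime number $p$.
Given a pro-$p$ group $G$, let $\grc$ be the augmentation ideal of $\Lambda=\dbZ_p[[G]]$, and let $G_{(n,p)}$, $n=1,2,\ldots$, be the \textsl{$p$-Zassenhaus filtration}.
Ideals and subgroups are understood to be closed.
Let $\dbU_N(R)$ be the group of upper-triangular unipotent $N\times N$ matrices over a ring $R$, and set
\[
\calK_N(G)=\bigcap\bigl\{\Ker(\varphi)\ \bigm|\ \varphi\in\Hom(G,\dbU_N(\dbF_p))\bigr\}.
\]
The filtration has two well-known descriptions.

\smallskip

(I) \ \textsl{By the group algebra} (Jennings, Lazard): \quad
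$G_{(n,p)}=G\cap(1+p\Lambda+\grc^n)$ for every $G$.

\smallskip

(II) \ \textsl{By unipotent matrices} (Efrat \cite{Efr14}): \quad
$G_{(n,p)}=\calK_n(G)$ when $G$ is free.

\smallskip

The prototype of (II) is Gr\"un's theorem on the lower central series.
Chapman and Efrat \cite{CE16} extended both descriptions to a large family of filtrations of free groups.
The inclusion $G_{(n,p)}\subseteq\calK_n(G)$ always holds.
In the other direction nothing is true in general: no $N$ satisfies $\calK_N(G)\subseteq G_{(3,p)}$ for all $G$ (Example \ref{Heisenberg}).

\medskip

A main motivation for studying these filtrations comes from Galois theory.
Let $F$ be a field containing a primitive $p$th root of unity, let $F(p)$ be its maximal pro-$p$ extension, and let $G=\Gal(F(p)/F)$.
Then (II) holds for $n=2$, and Kummer theory says that the fixed field of $G_{(2,p)}$ is generated by the values of the single formula $\sqrt[p]{x}$.
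It also holds for $n=3$, by work of Villegas and Min\'a\v c--Spira \cite{MS96} for $p=2$, and of Efrat--Min\'a\v c \cite{EM17} for odd $p$.
The \textsl{Kernel Unipotent Conjecture} of Min\'a\v c and T\^an \cite[Conj.\ 8.3]{MT17} asserts (II) for all $n$.
It was verified in \cite{MT15} for odd rigid fields and for Demushkin groups of rank $2$.
In \cite{MTT25} the filtration is expressed as an intersection of kernels of generalized unipotent representations, whose size is not bounded.
The closely related Massey Vanishing Conjecture was recently disproved \cite{MTT26}.

To our knowledge, the published results of type (II) which apply to arbitrary fields stop at $n=3$, even if $\calK_n$ is replaced by $\calK_N$ with $N$ as large as one likes.
In this paper we prove such a result for all $n$ and $p$, when $F$ contains all $p$-power roots of unity, for the saturated form of the filtration.

Let $G$ act on the continuous functions $f\colon G\to\dbZ_p$ by right translation.
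Let $\Pol_n(G)$ be the module of \textsl{polynomial functions} of degree $<n$, i.e., those killed by $(g_1-1)\cdots(g_n-1)$ for all $g_1,\ldots,g_n\in G$.
For $r\geq1$ we define
\[
G^{[n,r]}=\bigl\{\sigma\in G\ \bigm|\ f(\sigma)\equiv f(1)\!\!\pmod{p^r}\ \hbox{ for all } f\in\Pol_n(G)\bigr\}.
\]
As $\Pol_n(G)$ is the continuous $\dbZ_p$-dual of $\Lambda/\grc^n$, we have
\begin{equation}
\label{saturation}
G^{[n,r]}\supseteq G\cap(1+p^r\Lambda+\grc^n), \quad\hbox{with equality if $\Lambda/\grc^n$ is torsion-free.}
\end{equation}
In particular, for a free group $G^{[n,1]}$ is the $p$-Zassenhaus filtration.

\begin{thmA}
For all $p,n,r$ there is an integer $N$ with the following property.
If a field $F$ contains a primitive $p^j$th root of unity for every $j$, and $G=\Gal(F(p)/F)$, then
\[
\calK_N(G)\subseteq G^{[n,r]}.
\]
\end{thmA}

This follows from a more precise statement, which may be viewed as a Kummer theory for nilpotent extensions.
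A \textsl{radical formula} is an expression built from variables and $p$-power roots of unity by the field operations and extraction of $p$th roots (see \S\ref{section radical}).

\begin{thmB}
For all $p,n,r$ there is a finite set $\Sigma$ of radical formulas with the following property.
For $F$ and $G$ as in Theorem A, the fixed field of $G^{[n,r]}$ is contained in the field generated over $F$ by the values of the formulas in $\Sigma$ at tuples from $F$.
\end{thmB}

For instance, let $E/F$ be a Galois extension whose group is a torsion-free nilpotent pro-$p$ Lie group of class $<n$.
Then its maximal subextension of exponent dividing $p^r$ lies in a compositum of extensions of $F$ of bounded degree.
The bound is independent of $F$ and of the dimension of the group (Corollary \ref{nilpotent extensions}).

Our results fall short of the Kernel Unipotent Conjecture in three respects.
We do not compute $N$, we assume all $p$-power roots of unity, and we do not control the torsion of $\Lambda/\grc^n$.
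Thus we obtain $\calK_N(G)\subseteq G_{(n,p)}$ only when this ring is torsion-free (Corollary \ref{Zassenhaus}).

\medskip

The proof has two parts.
In \S\ref{section radical}--\S\ref{section K-theory} we show that $K$-theory satisfies a finiteness condition as a functor of the field.
By a compactness argument, an element of $G$ which fixes the values of sufficiently many radical formulas acts trivially on $K(F(p))/p^r$ in a given range of degrees, \textsl{as a map of $K(F)$-modules}.
In \S\ref{section cellular} we realize every unipotent $p$-adic representation of $G$, up to a bounded power of $p$, inside a $K(F)$-module whose cells lie in bounded degrees.
The two parts are combined in \S\ref{section kernels}.

Several of the ideas used here have earlier sources.
Universal null-homotopies over skeleta of $B\GL$ were introduced by Suslin \cite{Sus84}.
Carlsson \cite{Car11} related the $K$-theory of a field to the representation theory of its Galois group through derived completions.
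The comparison of filtered Galois modules with Tate motives is central to the work of Positselski \cite{Pos11}, and Kupers, Rudenko and Sierra \cite{KRS26} construct a candidate for the motivic Lie coalgebra from the homology of general linear groups.
The separation of weights by Adams operations, up to bounded torsion, goes back to Soul\'e \cite{Sou85}.

\section{Radical structures}
\label{section radical}
Let $\calO=\dbZ[1/p,\mu_{p^\infty}]$.
A field admits an $\calO$-algebra structure if and only if it satisfies the assumption of Theorem A.

Recall that a commutative ring $\Omega$ is \textsl{absolutely flat} if for every $a\in\Omega$ there is a (necessarily unique) $a^*$ with $a^2a^*=a$ and $a(a^*)^2=a^*$.
Then $aa^*$ is idempotent, $\Spec\Omega$ is profinite, and the local rings of $\Omega$ are fields.
In a field, $a^*=a^{-1}$ for $a\neq0$, and $0^*=0$.

\begin{defin}
A \textsl{radical structure} is a quadruple $X=(\Omega,R,\rho,\sigma)$, where:
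\begin{enumerate}
\item[(i)] $\Omega$ is an absolutely flat $\calO$-algebra;
\item[(ii)] $R\subseteq\Omega$ is an $\calO$-subalgebra which is closed under $*$ and contains all idempotents of $\Omega$;
\item[(iii)] $\rho\colon\Omega\to\Omega$ is a map with $\rho(a)^p=a$ and $\rho(ea)=e\rho(a)$ for all $a$ and all idempotents $e$;
\item[(iv)] $\sigma$ is a ring endomorphism of $\Omega$ which fixes $R$ pointwise.
\end{enumerate}
A morphism is an $\calO$-algebra homomorphism which commutes with $\rho$ and $\sigma$, and maps $R$ into the corresponding subalgebra.
We call $X$ a \textsl{point} if $\Omega$ is a field.
Then $R$ is a field as well.
\end{defin}

\begin{exam}
\label{basic point}
Let $F$ be a field over $\calO$.
Every element of $F(p)$ has a $p$th root in $F(p)$, and we let $\rho$ be any choice of such roots.
For every $\sigma\in\Gal(F(p)/F)$, the quadruple $(F(p),F,\rho,\sigma)$ is a point.
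\end{exam}

The idempotents are the elements $aa^*$, so radical structures are the models of a universal Horn theory.
Hence they form a locally finitely presentable category $\calC$, in which filtered colimits are computed on the underlying sets \cite[Ch.\ 5]{AR94}.
Let $\calC^\fp$ be the subcategory of finitely presented objects.
It is closed under finite coproducts.

Let $\gra$ be an ideal of $\Omega$.
Two elements are congruent modulo $\gra$ if and only if they agree after multiplication by $1-e$ for some idempotent $e\in\gra$.
Therefore $\rho$ and $\sigma$ descend to $\Omega/\gra$.
Together with the image of $R$ they define a radical structure $X/\gra$.
For an idempotent $e$ we write $eX=X/(1-e)$.
It is obtained from $X$ by imposing the relation $e=1$, and $X=eX\times(1-e)X$.
For $x\in\Spec\Omega$, the filtered colimit $X_x=\varinjlim_{e\notin x}eX$ is a point.

\begin{defin}
A \textsl{radical formula} is a term in finitely many variables, built with constants from $\calO$ and the operations $+,\cdot,*,\rho$.
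\end{defin}

We enumerate the radical formulas as $t_1,t_2,\ldots$ .
For $1\leq j\leq\infty$ let $\gra_j$ be the ideal of $\Omega$ generated by all elements $\sigma(t_i(a))-t_i(a)$, where $i\leq j$ and $a$ is a tuple from $R$.
We set $L_jX=X/\gra_j$.
The following facts are immediate from the definitions.

\begin{lem}
\label{Lj}
\begin{enumerate}
\item[(a)]
The functors $L_j\colon\calC\to\calC$ commute with filtered colimits.
Moreover, $L_\infty=\varinjlim_{j<\infty}L_j$ and $L_j(eX)=eL_jX$.
\item[(b)]
In $L_jX$, the endomorphism $\sigma$ fixes the values of the formulas $t_i$, $i\leq j$, at all tuples from $R$.
\item[(c)]
The set $R^\sharp$ of values of all radical formulas at tuples from $R$ is a subalgebra of $\Omega$, functorial in $X$, which contains $R$ and is closed under $*$ and $\rho$.
\end{enumerate}
\end{lem}

\section{Small functors}
\label{section small}
We work with $\infty$-categories of spectra and module spectra \cite{Lur17}.
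A spectrum is \textsl{$d$-truncated} if its homotopy groups vanish in degrees $>d$.
We write $\map$ for mapping spectra, $[i]$ for the $i$-fold suspension, and $/p^r$ for the cofiber of $p^r$.

Let $\calF$ be the $\infty$-category of functors from $\calC^\fp$ to spectra, with the objectwise tensor product and truncations.
We identify its objects with the functors on $\calC$ which commute with filtered colimits.
For $Y\in\calC^\fp$ let $h_Y=\Sigma^\infty_+\Hom(Y,-)$.
Then $\map(h_Y,T)=T(Y)$ and $h_Y\otimes h_{Y'}=h_{Y\sqcup Y'}$.

We call $T\in\calF$ a \textsl{sheaf} if $T(Y)\to T(eY)\times T((1-e)Y)$ is an equivalence for every $Y\in\calC^\fp$ and every idempotent $e$.
The same then holds for every $Y\in\calC$.
Truncations and filtered colimits of sheaves are sheaves.

\begin{lem}
\label{points}
If $Z\in\calF$ vanishes on all points and $T$ is a sheaf, then $\map(Z,T)=0$.
\end{lem}
\begin{proof}
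The sheaves are the local objects for the maps $h_{eY}\oplus h_{(1-e)Y}\to h_Y$.
A field has no non-trivial idempotents, so these maps are equivalences on points.
Evaluation at a point preserves colimits.
Hence the localization $Z'$ of $Z$ also vanishes on points.

Let $X\in\calC$.
A class in $\pi_*Z'(X)$ vanishes at each $X_x$, hence on $eX$ for some idempotent $e\notin x$.
As $\Spec\Omega$ is compact and $Z'$ is a sheaf, the class is zero.
Thus $Z'=0$, and $\map(Z,T)=\map(Z',T)=0$.
\end{proof}

The next definition is a variant of almost compactness \cite[\S7.2.4]{Lur17}.

\begin{defin}
A connective functor $\Phi\in\calF$ is \textsl{small} if, for every $d$, the functor $\map(\Phi,-)$ commutes with filtered colimits of $d$-truncated sheaves.
\end{defin}

\begin{lem}
\label{small}
\begin{enumerate}
\item[(a)]
The functors $h_Y$ are small.
Small functors are closed under finite colimits and extensions.
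\item[(b)]
Suppose that $\Phi$ is connective, and for every $m$ there is a map from $\Phi$ to a small functor, or from a small functor to $\Phi$, whose cofiber is $m$-connective.
Then $\Phi$ is small.
\item[(c)]
Geometric realizations of simplicial small functors are small.
So are the constant functors with value $H\dbZ$ or $H\dbZ/p^r$.
\item[(d)]
If a map of connective functors is an equivalence on points, and its source is small, then its target is small.
\item[(e)]
Tensor products of small functors are small.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is clear.
For (b), note that $\map(\Phi',T)$ is $(d-m)$-truncated when $\Phi'$ is $m$-connective and $T$ is $d$-truncated.
Part (c) follows from (a) and (b) by taking skeleta, since the constant sphere spectrum is $h_Y$ for the initial object $Y$.
Part (d) follows from Lemma \ref{points}.

For (e), let $\Phi,\Phi'$ be small and let $T$ be a $d$-truncated sheaf.
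We have $\map(\Phi\otimes\Phi',T)=\map(\Phi,T')$, where
\[
T'(Y)=\map\bigl(\Phi',T(Y\sqcup-)\bigr).
\]
Since $Y\sqcup eW=e(Y\sqcup W)$, the functor $T(Y\sqcup W)$ is a sheaf in each variable.
Therefore $T'$ is a $d$-truncated sheaf, and its formation commutes with filtered colimits of such $T$, because $\Phi'$ is small.
Now use the smallness of $\Phi$.
\end{proof}

\section{The Galois action on $K$-theory}
\label{section K-theory}
Let $K(R)$ be the connective $K$-theory spectrum of a commutative ring $R$.
It is an $E_\infty$-ring, and $K$ commutes with filtered colimits and finite products.
A generator of the Tate module of $\mu_{p^\infty}$ gives the Bott element $b\in\pi_2(K(\calO)^\wedge_p)$.
We use the following two theorems.

\smallskip

(K1) \ \textsl{Homological stability} (van der Kallen \cite{vdK80}): \quad
For every $i$ there is $m_0$ such that $H_i(\GL_m(R),\dbZ)\to H_i(\GL(R),\dbZ)$ is bijective for all $m\geq m_0$ and all rings $R$ of stable rank $1$.
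Absolutely flat commutative rings have stable rank $1$.

\smallskip

(K2) \ \textsl{The norm residue theorem} (Rost, Voevodsky \cite{Voe11}): \quad
For a field $E$ over $\calO$, the maps $x\mapsto xb^i$ on Milnor $K$-groups give an isomorphism
\[
\bigoplus_{j+2i=d}K_j^M(E)/p^r\ \xrightarrow{\ \sim\ }\ \pi_d(K(E)/p^r).
\]

\smallskip

To obtain this form of the theorem, consider the multiplicative motivic spectral sequence \cite[Ch.\ VI, \S4]{Wei13}.
Its initial terms $H^j(E,\dbZ/p^r(w))$ are $K_j^M(E)/p^r$ for $0\leq j\leq w$, and $0$ otherwise.
Each of them is generated by the classes of the products $\{a_1,\ldots,a_j\}b^{w-j}$, so the spectral sequence degenerates and gives (K2).

In particular, if every element of $E$ is a $p$th power, then
\begin{equation}
\label{closed fields}
\pi_*(K(E)/p^r)=(\dbZ/p^r)[b].
\end{equation}

For $X=(\Omega,R,\rho,\sigma)$ we set
\[
\mathbf A(X)=K(R), \qquad \mathbf B_r(X)=K(\Omega)/p^r.
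\]
These are sheaves in $\calF$, and $\mathbf B_r$ is an $\mathbf A$-module.
The endomorphisms $\sigma$ induce an $\mathbf A$-linear natural transformation $\sigma\colon\mathbf B_r\to\mathbf B_r$.

\begin{prop}
\label{K small}
The functors $\mathbf A$ and $\mathbf B_r$ are small.
\end{prop}
\begin{proof}
We use Lemma \ref{small} throughout.
Each functor $X\mapsto\GL_m(R)^i$ is corepresented by a finitely presented radical structure.
By the bar construction, $\Sigma^\infty_+B\GL_m(R)$ is small.
By (K1), so is $\Sigma^\infty_+B\GL(R)\simeq\Sigma^\infty_+B\GL(R)^+$.

Let $W_j$ be the infinite loop space of $(\tau_{\geq1}\mathbf A)[j]$.
Then $W_0=B\GL(R)^+$, and $W_{j+1}$ is the realization of a simplicial object whose terms are the powers of $W_j$.
By induction, every $\Sigma^\infty_+W_j$ is small, and hence so is the connective functor $(\Sigma^\infty W_j)[-j]$.
The cofiber of $(\Sigma^\infty W_j)[-j]\to\tau_{\geq1}\mathbf A$ is $j$-connective, by the Freudenthal suspension theorem.
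Thus $\tau_{\geq1}\mathbf A$ is small.
The map $\dbZ\to\pi_0\mathbf A$ is an isomorphism on points, so $\mathbf A$ is small.

By (\ref{closed fields}), $\pi_{2i+1}\mathbf B_r$ vanishes on points, and the map $\dbZ/p^r\to\pi_{2i}\mathbf B_r$ given by $b^i$ is an isomorphism on points.
Hence all Postnikov layers of $\mathbf B_r$ are small, and so is $\mathbf B_r$.
\end{proof}

\begin{thm}
\label{compactness}
For all $d,r$ there is a finite set $\Sigma$ of radical formulas with the following property.
Let $F$ be a field over $\calO$, and choose $\rho$ as in Example \ref{basic point}.
Suppose that $\sigma\in\Gal(F(p)/F)$ fixes $t(a)$ for all $t\in\Sigma$ and all tuples $a$ from $F$.
Then for every connective $K(F)$-module $\calM$, the element $\sigma$ acts trivially on
\[
\pi_i\bigl(K(F(p))/p^r\otimes_{K(F)}\calM\bigr), \qquad i\leq d.
\]
\end{thm}
\begin{proof}
Let $T=\tau_{\leq d}\mathbf B_r$, and for $j\leq\infty$ let $T_j=T\circ L_j$.
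By Lemma \ref{Lj}(a), the $T_j$ are $d$-truncated sheaves and $T_\infty=\varinjlim T_j$.
They are $\mathbf A$-modules via $\mathbf A\to\mathbf A\circ L_j$.
Consider the $\mathbf A$-linear maps
\[
f_j\colon\ \mathbf B_r\xrightarrow{\ \sigma-1\ }\mathbf B_r\to T\to T_j.
\]

We first show that $f_\infty$ is null-homotopic.
For any radical structure, the rings $R^\sharp\subseteq\Omega$ are absolutely flat with the same idempotents, hence with the same spectrum.
In their residue fields every element is a $p$th power.
By (\ref{closed fields}), the natural $K(R)$-linear map
\[
K(R^\sharp)/p^r\to K(\Omega)/p^r
\]
is an equivalence at every prime, and hence an equivalence.
In a structure of the form $L_\infty X$, the endomorphism $\sigma$ is the identity on $R^\sharp$.
Therefore $\sigma-1$ is null-homotopic as an $\mathbf A$-linear endomorphism of $\mathbf B_r\circ L_\infty$.
By naturality, $f_\infty$ factors through this endomorphism.

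Next, the bar resolution gives
\[
\map_{\mathbf A}(\mathbf B_r,T_j)=\mathrm{Tot}\,\map(\mathbf A^{\otimes\bullet}\otimes\mathbf B_r,T_j).
\]
By Proposition \ref{K small} and Lemma \ref{small}(e), each term on the right commutes with the colimit over $j$.
All terms are $d$-truncated, so a given homotopy group of the totalization depends only on a finite stage of it.
Consequently,
\[
\pi_0\map_{\mathbf A}(\mathbf B_r,T_\infty)=\varinjlim_j\pi_0\map_{\mathbf A}(\mathbf B_r,T_j).
\]
It follows that $f_j$ is null-homotopic for some finite $j$.

Let $\Sigma=\{t_1,\ldots,t_j\}$.
The assumption on $\sigma$ says that the point $X=(F(p),F,\rho,\sigma)$ satisfies $L_jX=X$.
Evaluating $f_j$ at $X$, we see that
\[
\sigma-1\colon K(F(p))/p^r\to\tau_{\leq d}\bigl(K(F(p))/p^r\bigr)
\]
is null-homotopic as a map of $K(F)$-modules.
We now tensor with $\calM$.
As $\calM$ is connective, the truncation does not affect the homotopy groups in degrees $\leq d$.
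\end{proof}

\section{Cellular modules}
\label{section cellular}
In this section $F$ is a field over $\calO$ and $G=\Gal(F(p)/F)$.
Let
\[
A=K(F)^\wedge_p, \qquad B=K(F(p))^\wedge_p.
\]
Thus $\pi_*B=\dbZ_p[b]$, with the trivial action of $G$.
Modules, direct sums and tensor products in this section are $p$-completed.

Fix an integer $k>1$ prime to $p$.
We need two more standard facts.

\smallskip

(K3) \ \textsl{Adams operations} (\cite{GS09}, \cite[\S3]{BH20}): \quad
There is an $E_\infty$-ring endomorphism $\psi$ of $K(E)^\wedge_p$, natural in the separable algebraic extension $E$ of $F$, which is induced by the $k$th power map on line bundles.
It multiplies $b$ and the classes of units by $k$.
Hence it acts on the summand $(K_j^M(E)/p^r)b^i$ in (K2) as multiplication by $k^{i+j}$.

\smallskip

(K4) \ \textsl{Descent} (\cite{DF85}, \cite{Tho85}): \quad
The Galois descent spectral sequence for $K$-theory is multiplicative.
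It detects the elements of $(K_1(F)/p^r)b^i$ and $(K_2(F)/p^r)b^i$ in $H^1(G,\dbZ/p^r)$ and $H^2(G,\dbZ/p^r)$, respectively, by the Kummer map and the Galois symbol, up to sign.
Both maps are bijective, by Kummer theory and the Merkurjev--Suslin theorem.

\medskip

A \textsl{$\psi$-module} is an $A$-module $\calM$ with a $\psi$-semilinear endomorphism, which we also denote by $\psi$.
Cofibers of maps of $\psi$-modules are $\psi$-modules.

Set $e_0=1$ and $e_c=2^{c-1}$ for $c\geq1$, so that $e_0+\cdots+e_{c-1}=e_c$.
A \textsl{block of weight $c$} is the $\psi$-module $A\otimes\mathbb S^{\oplus e_c}$, where $\psi$ acts on the wedge of spheres by the companion matrix of $(t-k^c)^{e_c}$.
Its $\pi_0$ is $\dbZ_p[t]/(t-k^c)^{e_c}$, with $\psi$ acting as $t$.
Let $\calM$ be a $\psi$-module, and let $x\in\pi_i\calM$ satisfy $(\psi-k^c)^{e_c}x=0$.
Then $x,\psi x,\psi^2x,\ldots$ define a map from the wedge of $i$-spheres to $\calM$ which commutes with $\psi$ up to homotopy.
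A choice of homotopy gives a map of $\psi$-modules from the $i$-fold suspension of the block to $\calM$, which sends the generator $1$ to $x$.

We write $\calP_c$ for any direct sum of blocks of weight $c$, possibly infinite, and set $D_c=\pi_0\calP_c$.

\begin{defin}
A \textsl{cellular module of height $0$} is a $\psi$-module of the form $\calP_0$.
For $c\geq1$, a \textsl{cellular module of height $c$} is the cofiber of a map of $\psi$-modules $\calP_c[2c-1]\to\calM$, where $\calM$ is cellular of height $c-1$.
\end{defin}

Thus a cellular module $\calM$ of height $c$ is connective, and has a filtration by $\psi$-modules with layers $\calP_0,\calP_1[2],\ldots,\calP_c[2c]$.
By induction, the homotopy groups of $B\otimes_A\calM$ are torsion-free and vanish in odd degrees, and multiplication by $b$ is bijective on them from degree $2c$ on.
We set
\[
V(\calM)=\pi_{2w}(B\otimes_A\calM), \qquad w\geq c,
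\]
identifying these groups by means of $b$.
The group $G$ acts on $V(\calM)$ through $B$, and for each $w$ this action commutes with that of $\psi$.
If $\calM^+$ is the cofiber of $g\colon\calP_w[2w-1]\to\calM$, then there is an exact sequence of $G$-modules
\begin{equation}
\label{extension}
0\to V(\calM)\to V(\calM^+)\to D_w\to0,
\end{equation}
with trivial action on $D_w$.

We now compute the class of this extension.
Let $\calM$ be an $A$-module such that $B\otimes_A\calM$ has torsion-free homotopy groups concentrated in even degrees.
On the site of finite \'etale $F$-algebras $E$ split by $F(p)$, let $\mathcal S_r(\calM)$ be the sheaf of spectra associated with
\[
E\mapsto K(E)/p^r\otimes_{K(F)}\calM.
\]
Its stalk is $(B\otimes_A\calM)/p^r$.
In particular, for cellular $\calM$ the $G$-modules $V(\calM)/p^r$ are discrete.
We define
\[
\Gamma_w(\calM)=\varprojlim_r R\Gamma\bigl(F,\tau_{\leq2w}\mathcal S_r(\calM)\bigr).
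\]
There is a natural map $\calM\to\Gamma_w(\calM)$, which commutes with $\psi$ when $\calM$ is a $\psi$-module.
Since the stalks are even, $\Gamma_w$ preserves cofiber sequences of such modules.

Suppose that $\calM$ is cellular of height $\leq w$.
The top homotopy sheaf of $\tau_{\leq2w}\mathcal S_r(\calM)$ is $V(\calM)/p^r$, and the others lie in degrees $\leq2w-2$.
Hence $\pi_{2w-1}\Gamma_w(\calM)$ is the continuous cohomology group $H^1(G,V(\calM))$, and we obtain a $\psi$-equivariant homomorphism
\[
\epsilon\colon\pi_{2w-1}\calM\to H^1(G,V(\calM)).
\]
Apply $\Gamma_w$ to $\calM\to\calM^+\to\calP_w[2w]$ and compare the boundary maps.
We find that, after adjusting the sign of $\epsilon$, the connecting homomorphism of (\ref{extension}) is
\begin{equation}
\label{connecting}
D_w\to H^1(G,V(\calM)), \qquad \delta\mapsto\epsilon(g(\delta)).
\end{equation}

\begin{prop}
\label{lifting}
For every $w\geq1$ there is an integer $a\geq0$, independent of $F$, with the following property.
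Let $\calM$ be cellular of height $w-1$, and let $\xi\in H^1(G,V(\calM))$.
Then there is $x\in\pi_{2w-1}\calM$ with
\[
\epsilon(x)=p^a\xi, \qquad (\psi-k^w)^{e_w}x=0.
\]
\end{prop}
\begin{proof}
Let
\[
q(t)=\prod_{0\leq i\leq2w,\ i\neq w}(t-k^i).
\]
Let $C(\calM)$ be the cofiber of $\calM\to\Gamma_w(\calM)$.

We first consider a layer $\calP=\calP_c[2c]$, where $c<w$.
The transition maps in $r$ between the groups in (K2) are surjective.
Hence $\pi_d\calP$ is the direct sum over $j+2i+2c=d$ of the groups
\[
Q_{j,i}=\varprojlim_r\,(K_j^M(F)/p^r)b^i\otimes D_c.
\]
By (K3), $Q_{j,i}$ is killed by $(\psi-k^{i+j+c})^{e_c}$.
We call $i+j+c$ its \textsl{weight}.
The weight is at most $d$.

At level $r$, the homotopy groups of $R\Gamma(F,\tau_{\leq2w}\mathcal S_r(\calP))$ in degrees $2w$ and $2w-1$ are $H^0(G,D_c/p^r)$ and $H^1(G,D_c/p^r)$.
In degree $2w-2$ we have an extension of $H^0(G,D_c/p^r)$ by $H^2(G,D_c/p^r)$.
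The transition maps on $H^0$ and $H^1$ are surjective, so no $\varprojlim^1$ terms occur in $\pi_{2w-1}\Gamma_w(\calP)$ or $\pi_{2w-2}\Gamma_w(\calP)$.
By (K4), the map $\pi_{2w-1}\calP\to\pi_{2w-1}\Gamma_w(\calP)$ is therefore surjective.

The only summand of $\pi_{2w-2}\calP$ which can have weight $w$ is the one with $j=2$.
By (K4) again, it injects into $\pi_{2w-2}\Gamma_w(\calP)$.
The operator $q(\psi)^{e_c}$ kills all the other summands.
Hence it kills the kernel of $\pi_{2w-2}\calP\to\pi_{2w-2}\Gamma_w(\calP)$.
We conclude that $q(\psi)^{e_c}$ kills $\pi_{2w-1}C(\calP)$.

We record two further consequences of the weights.
The group $\pi_{2w-1}\calP$ is killed by $\bigl((\psi-k^w)q(\psi)\bigr)^{e_c}$.
The group $\pi_{2w}(B\otimes_A\calP)=b^{w-c}D_c$ is killed by $(\psi-k^w)^{e_c}$.

Now put $e=e_w=e_0+\cdots+e_{w-1}$.
Passing through the layers of $\calM$, we obtain:
\begin{enumerate}
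\item[(1)] $q(\psi)^e$ kills $\pi_{2w-1}C(\calM)$, hence the cokernel of $\epsilon$;
\item[(2)] $(\psi-k^w)^eq(\psi)^e$ kills $\pi_{2w-1}\calM$;
\item[(3)] $(\psi-k^w)^e$ kills $\pi_{2w}(B\otimes_A\calM)$, hence $H^1(G,V(\calM))$.
\end{enumerate}
Since $q(k^w)\neq0$, there are $u\in\dbZ_p[t]$ and $a\geq0$, depending only on $p,k,w$, with
\[
u(t)q(t)^{2e}\equiv p^a\pmod{(t-k^w)^e}.
\]
By (1), $q(\psi)^e\xi=\epsilon(y)$ for some $y$.
Let $x=u(\psi)q(\psi)^ey$.
Then $\epsilon(x)=p^a\xi$ by (3), and $(\psi-k^w)^ex=0$ by (2).
\end{proof}

By a \textsl{lattice} we mean a $p$-adically complete torsion-free $\dbZ_p$-module $M$, of any rank, with a linear action of $G$ which is continuous for the $p$-adic topology.
As a $\dbZ_p$-module it is the completion of a free module.
We say that $M$ is \textsl{unipotent of length $\leq n$} if it has $G$-submodules
\[
0=M_0\subseteq M_1\subseteq\cdots\subseteq M_n=M
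\]
such that the $M_i/M_{i-1}$ are lattices with trivial action.

\begin{prop}
\label{embedding}
For every $n\geq1$ there is an integer $a_n\geq0$, independent of $F$, with the following property.
For every unipotent lattice $M$ of length $\leq n$ there are a cellular module $\calM$ of height $n-1$ and a $G$-homomorphism $\iota\colon M\to V(\calM)$, such that
\[
\iota^{-1}\bigl(p^{s+a_n}V(\calM)\bigr)\subseteq p^sM \qquad\hbox{for all } s\geq0.
\]
\end{prop}
\begin{proof}
For $n=1$ take $\calM=\calP_0$ with $D_0\cong M$, and $a_1=0$.

Let $n\geq2$ and $w=n-1$.
Choose $\calM'$ and $\iota'\colon M_{n-1}\to V'=V(\calM')$ by induction.
Let $a$ be as in Proposition \ref{lifting}, and set $a_n=a_{n-1}+a$.
Choose elements $v_\lambda\in M$ which lift a topological basis of $M/M_{n-1}$.
Each map $\gamma\mapsto\iota'(\gamma v_\lambda-v_\lambda)$ is a continuous $1$-cocycle with values in $V'$.
Let $\xi_\lambda$ be its class.
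Proposition \ref{lifting} gives $x_\lambda\in\pi_{2w-1}\calM'$ with
\[
\epsilon(x_\lambda)=p^a\xi_\lambda, \qquad (\psi-k^w)^{e_w}x_\lambda=0.
\]
These elements define a map of $\psi$-modules $\calP_w[2w-1]\to\calM'$, with one block for each $\lambda$.
Let $\calM$ be its cofiber and let $V=V(\calM)$.
By (\ref{connecting}), the generator of the $\lambda$th block has a lift $\delta_\lambda\in V$ with
\[
\gamma\delta_\lambda-\delta_\lambda=p^a\iota'(\gamma v_\lambda-v_\lambda) \qquad\hbox{for all } \gamma\in G.
\]
We define a $G$-homomorphism $\iota\colon M\to V$ by $\iota=p^a\iota'$ on $M_{n-1}$, and $\iota(v_\lambda)=\delta_\lambda$.

Suppose that $\iota(v)\in p^{s+a_n}V$.
The map $M/M_{n-1}\to D_w$ induced by $\iota$ is split injective.
Hence $v=v'+p^{s+a_n}v''$ with $v'\in M_{n-1}$ and $v''\in M$.
As $D_w$ is torsion-free,
\[
p^a\iota'(v')\in V'\cap p^{s+a_n}V=p^{s+a_n}V'.
\]
Thus $\iota'(v')\in p^{s+a_{n-1}}V'$, so $v'\in p^sM_{n-1}$, and $v\in p^sM$.
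\end{proof}

\section{Intersections of kernels}
\label{section kernels}
We now combine the results of the last two sections.

\begin{thm}
\label{lattices}
For all $p,n,r$ there is a finite set $\Sigma$ of radical formulas with the following property.
Let $F$ be a field over $\calO$, let $G=\Gal(F(p)/F)$, and choose $\rho$ as in Example \ref{basic point}.
If $\sigma\in G$ fixes $t(a)$ for all $t\in\Sigma$ and all tuples $a$ from $F$, then $\sigma$ acts trivially on $M/p^rM$ for every unipotent lattice $M$ of length $\leq n$.
\end{thm}
\begin{proof}
Let $a_n$ be as in Proposition \ref{embedding}.
Take $\Sigma$ as in Theorem \ref{compactness}, for the degree $d=2n-2$ and the modulus $p^{r+a_n}$.
Given $M$, choose $\calM$ and $\iota$ as in Proposition \ref{embedding}.
We have
\[
V(\calM)/p^{r+a_n}=\pi_{2n-2}\bigl(K(F(p))/p^{r+a_n}\otimes_{K(F)}\calM\bigr),
\]
so $\sigma$ acts trivially on this group.
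Therefore $\iota(\sigma v-v)\in p^{r+a_n}V(\calM)$ for every $v\in M$, whence $\sigma v-v\in p^rM$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Each $\Pol_i(G)$ is a closed $G$-submodule of the module of continuous functions $G\to\dbZ_p$, and the quotient is torsion-free.
Further, $G$ acts trivially on $\Pol_i(G)/\Pol_{i-1}(G)$, where $\Pol_0(G)=0$.
Hence $\Pol_n(G)$ is a unipotent lattice of length $\leq n$.

Take $\Sigma$ as in Theorem \ref{lattices}, and suppose that $\sigma$ fixes all values of its formulas at tuples from $F$.
Then $\sigma f\equiv f\pmod{p^r}$ for every $f\in\Pol_n(G)$.
Evaluating at $1$, we obtain $\sigma\in G^{[n,r]}$.
The assertion follows by Galois theory.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $h$ bound the number of occurrences of $\rho$ in each formula of $\Sigma$, and let $N=p^h$.
A value $t(a)$, with $t\in\Sigma$, generates a subextension of $F(p)/F$ of degree at most $N$.
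The action of $G$ on the conjugates of $t(a)$ gives a representation of $G$ over $\dbF_p$ of dimension at most $N$, by permutation matrices.
Its image is a $p$-group.
After adding trivial summands and changing the basis, it becomes a homomorphism $G\to\dbU_N(\dbF_p)$ whose kernel fixes $t(a)$.
Thus $\calK_N(G)$ fixes all these values, and Theorem B gives $\calK_N(G)\subseteq G^{[n,r]}$.
\end{proof}

In view of (\ref{saturation}) and (I), we deduce:

\begin{cor}
\label{Zassenhaus}
For all $p,n$ there is $N$ with the following property.
If $F$ and $G$ are as in Theorem A and $\dbZ_p[[G]]/\grc^n$ is torsion-free, then
\[
G_{(N,p)}\subseteq\calK_N(G)\subseteq G_{(n,p)}.
\]
\end{cor}

\begin{cor}
\label{nilpotent extensions}
Let $N$ and $\Sigma$ be as in Theorems A and B.
Let $F$ be as there, and let $E/F$ be a Galois extension whose group $P$ is a finitely generated torsion-free nilpotent pro-$p$ group of class $<n$.
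Then the maximal Galois subextension of $E/F$ of exponent dividing $p^r$ is contained in a compositum of Galois extensions of $F$ whose groups embed in $\dbU_N(\dbF_p)$.
It is also contained in the field generated over $F$ by the values of the formulas in $\Sigma$.
\end{cor}
\begin{proof}
Choose a Mal'cev basis $g_1,\ldots,g_m$ of $P$ adapted to the isolators of the lower central series.
Thus every $g_i$ has a weight $<n$, and every $g\in P$ is uniquely of the form
\[
g=g_1^{f_1(g)}\cdots g_m^{f_m(g)}, \qquad f_i(g)\in\dbZ_p.
\]
Give $f_i$ the weight of $g_i$.
By Hall's multiplication formulas \cite[\S6]{Hal69}, right translation by $g$ changes a polynomial in $f_1,\ldots,f_m$ by a polynomial of smaller weighted degree.
Hence $f_i\in\Pol_n(P)$, and we may view $f_i$ as an element of $\Pol_n(G)$.
If $\sigma\in G^{[n,r]}$, then all $f_i(\sigma)$ are divisible by $p^r$.
So the image of $\sigma$ in $P$ is a product of $p^r$th powers.
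Now apply Theorems A and B.
\end{proof}

\begin{exam}
\label{Heisenberg}
Theorem A fails for general pro-$p$ groups, already for $n=3$ and $r=1$.
Let $H_m\leq\dbU_{m+2}(\dbZ_p)$ be the Heisenberg group of dimension $2m+1$, and let $z$ be the standard generator of its center.
The upper right entry is a polynomial function of degree $2$ which takes the value $1$ at $z$.
Thus $z\notin H_m^{[3,1]}$, and in particular $z\notin(H_m)_{(3,p)}$.

Let $W$ be a closed normal subgroup of $H_m$ with $z\notin W$.
Then $[W,H_m]\subseteq\langle z^p\rangle$.
The commutator pairing on $H_m/H_m^p\langle z\rangle\cong\dbF_p^{2m}$ is non-degenerate, so $W\subseteq H_m^p\langle z\rangle$, and $W$ has index at least $p^{2m}$.
Consequently, $z\in\calK_N(H_m)$ as soon as $2m>N(N-1)/2$.
\end{exam}

\begin{rem}
The restriction to lattices enters in Proposition \ref{lifting}.
The weights in $K$-theory are separated only up to a factor $p^a$.
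For a lattice, this factor is absorbed by working modulo a higher power of $p$, but for a module killed by $p$ it destroys all information.
We do not know whether the torsion-freeness assumption in Corollary \ref{Zassenhaus} can be dropped for all $n$.
\end{rem}

\end{document}
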